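# The locally compact groups whose group algebra has an amenable centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in terms of conjugacy classes, the locally compact groups $G$ for which the centre $ZL^1(G)$ of $L^1(G)$ is amenable. For discrete $G$ the condition is that the finite conjugacy classes have bounded size. For compact $G$ it is that $G$ has an open abelian subgroup, as conjectured by Azimifard, Samei and Spronk. We also prove the corresponding conjecture of Alaghmandan and Spronk for the central Fourier algebra.

## 1. Introduction

Call a locally compact group $G$ *ZL-amenable* if $ZL^1(G)$ is an amenable Banach algebra.

### Known results

*Discrete groups.* Stegmeir [St] showed that groups with finite derived subgroup are ZL-amenable; see [ASS] for an extension. Alaghmandan, Choi and Samei [ACS] proved the converse for restricted direct products of finite groups. They asked whether it holds for all FC groups, that is, groups with finite conjugacy classes. They also noted that no intrinsic characterization of ZL-amenability was known. Alaghmandan [Al] proved that an infinite FC group with only finitely many classes of each size is not ZL-amenable.

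*Compact groups.* Azimifard, Samei and Spronk [ASS] conjectured that a compact group is ZL-amenable exactly when it has an open abelian subgroup. They proved non-amenability for connected non-abelian groups and for infinite products of finite non-abelian groups. Alaghmandan and Crann [AC] proved that the conjectured condition is sufficient.

*The central Fourier algebra.* For compact $G$, let $ZA(G)$ be the algebra of class functions in the Fourier algebra. Alaghmandan and Spronk [AS] proved that it is amenable if $G$ has an open abelian subgroup. They conjectured the converse and proved several cases. Vujičić [V] recently treated the affine groups of compact discrete valuation rings, and records both conjectures as open.

### New results

**Definition.** A family of subsets of a locally compact group has *property* (C) if there are an integer $n$ and a finite set $\mathcal L$ of compact subgroups such that every member of the family is a union of at most $n$ cosets $yL$ with $L\in\mathcal L$.

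By [Mk], $ZL^1(G)\ne0$ if and only if $G$ has a compact conjugation-invariant neighbourhood of $e$. In that case the intersection $N_G$ of all such neighbourhoods is a compact normal subgroup. It is trivial when $G$ is discrete or compact.

**Theorem A.** *Let $G$ be a locally compact group with $ZL^1(G)\neq0$. Then $G$ is ZL-amenable if and only if the closures of the relatively compact conjugacy classes of $G/N_G$ have property* (C).

**Corollary B.**

1. *A discrete group is ZL-amenable if and only if its finite conjugacy classes have bounded size. In particular, an FC group is ZL-amenable if and only if its derived subgroup is finite.*
2. *A compact group is ZL-amenable if and only if it has an open abelian subgroup.*

**Theorem C.** *For a compact group $G$, the algebra $ZA(G)$ is amenable if and only if $G$ has an open abelian subgroup.*

Corollary B(1) contains the main theorem of [ACS] and answers the question asked there. Corollary B(2) and Theorem C settle the two conjectures. We deduce Theorem A from the following statement, in which the superscript denotes fixed points.

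**Theorem D.** *Let $B$ be a locally compact group and $\Gamma$ a compact subgroup of $\operatorname{Aut}(B)$ containing the inner automorphisms. Then $L^1(B)^\Gamma$ is amenable if and only if the $\Gamma$-orbits in $B$ have property* (C).

The main idea is as follows. If $(m_\alpha)$ is an approximate diagonal, then $m_\alpha\cdot a$ and $a\cdot m_\alpha$ are close. The first is obtained from $m_\alpha$ by moving only the second variable, and the second by moving only the first. So both marginals of $|m_\alpha\cdot a|$ are controlled by a single finite measure, independent of $a$. We show that a failure of (C) would force this measure to have infinite mass.

## 2. Preliminaries

A Banach algebra $\mathcal A$ is amenable if and only if it has a *bounded approximate diagonal*. This is a bounded net $(m_\alpha)$ in $\mathcal A\widehat\otimes\mathcal A$ with
$$a\cdot m_\alpha-m_\alpha\cdot a\to0,\qquad \pi(m_\alpha)a\to a\qquad(a\in\mathcal A),$$
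where $\pi$ is multiplication. Amenability passes to continuous homomorphic images and finite direct sums, and is equivalent to amenability of the unitization [R].

We use two classical theorems.

* The conjugacy classes of a group have bounded size if and only if its derived subgroup is finite [N].
* The irreducible representations of a compact group have bounded degree if and only if the group has an open abelian subgroup [Mo].

The group $\operatorname{Aut}(B)$ carries its usual (Braconnier) topology. Its action on $B$ and the map $\operatorname{Ad}:B\to\operatorname{Aut}(B)$ are continuous. By the Ascoli theorem of [GM], a group of automorphisms has compact closure exactly when its orbits are relatively compact and $e$ has a base of invariant neighbourhoods.

**Theorem D implies Theorem A.** This reduction is standard [LM]. The group $G$ is unimodular, and $ZL^1(G)$ consists of the conjugation-invariant elements of $L^1(G)$. For such an $f$ and any $\epsilon>0$, the set $\{x:\|\delta_x*f-f\|_1\le\epsilon\}$ is a closed invariant neighbourhood of $e$, so it contains $N_G$. Thus $ZL^1(G)\cong ZL^1(G/N_G)$.

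By Iwasawa's theorem (see [GM]), $G/N_G$ has a base of compact invariant neighbourhoods $U$ of $e$. Its elements with relatively compact class therefore form an open normal subgroup $B$. Each central $f$ is the limit of the functions $f*1_U/|U|$. These are class functions in $C_0(G/N_G)$, so they vanish off $B$.

Let $\Gamma$ be the closure of the group of automorphisms of $B$ induced by $G$. Then $\Gamma$ is compact, its orbits are the compact class closures, and $ZL^1(G)\cong L^1(B)^\Gamma$. ∎

**Notation.** From now on $B,\Gamma$ are as in Theorem D, and $\mathcal A=L^1(B)^\Gamma$. The Haar measure $|\cdot|$ of $B$ is two-sided and $\Gamma$-invariant. Invariant finite measures are central in $M(B)$. The Haar measure of $\Gamma$ has mass one. We write $O_x$ for the orbit of $x$, $\omega_x$ for the invariant probability measure on $O_x$, and $e_L$ for the Haar probability measure of a compact subgroup $L$.

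## 3. The marginal inequality

Suppose that $\mathcal A$ has an approximate diagonal $(m_\alpha)$ bounded by $M\ge1$. Regard $m_\alpha$ as a $\Gamma\times\Gamma$-invariant measure on $B\times B$. Along an ultrafilter refining the order filter, put
$$\nu(S)=\lim_\alpha\nu_\alpha(S),\qquad \nu_\alpha(S)=|m_\alpha|(S\times B)+|m_\alpha|(B\times S).$$
Then $\nu$ is a finitely additive measure on the Borel sets, of mass at most $2M$.

**Lemma 3.1.** *Let $f$ be the indicator of a compact set, or a continuous function with $|f|\le1$. Put $\tilde f(x,y)=\iint f(st)\,d\omega_x(s)\,d\omega_y(t)$. For every probability density $g\in\mathcal A$ and all Borel sets $S,T$,*
$$\Big|\int gf\Big|\le\nu(S)+M\sup_y\int_{y^{-1}T}g+M\sup_{x\notin S,\ y\notin S\cup T}|\tilde f(x,y)|,$$
*where an empty supremum is $0$.*

*Proof.* Put $u_\alpha=m_\alpha\cdot g$. Since $\pi(u_\alpha)\to g$ and $u_\alpha$ is invariant, $\int gf=\lim\int\tilde f\,du_\alpha$. Convolution by $g$ in one variable does not increase the marginal of the total variation in the other variable. Hence
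$$|u_\alpha|(S\times B)\le|m_\alpha|(S\times B),$$
$$|u_\alpha|(B\times S)\le|m_\alpha|(B\times S)+\|u_\alpha-g\cdot m_\alpha\|.$$
Also $|u_\alpha|(B\times T)\le M\sup_y(\delta_y*g)(T)$. Use $|\tilde f|\le 1$ on these three sets, and $\|u_\alpha\|\le M$ on the rest of $B\times B$. ∎

For discrete algebras the same argument gives a bound at once.

**Lemma 3.2.** *Let $\ell^1(I)$ be a Banach algebra with $\delta_x\delta_y=\sum_zc_{xy}^z\delta_z$, where $c_{xy}^z\ge0$ and $\sum_zc_{xy}^z=1$. Suppose that $h:I\to[1,\infty)$ satisfies*
$$c_{xy}^z\neq0\ \Rightarrow\ h(z)\le h(x)h(y),\qquad c_{xy}^z\le\frac{h(z)}{\max(h(x),h(y))}.$$
*If $\ell^1(I)$ is amenable, then $h$ is bounded.*

*Proof.* Define $M$, and $\nu$ on subsets of $I$, as above. For $z\in I$ let
$$S_z=\{x:h(z)^{1/2}\le h(x)\le2Mh(z)\}.$$
Suppose $x,y\notin S_z$. Either $h(x)$ and $h(y)$ are both less than $h(z)^{1/2}$, or one of them exceeds $2Mh(z)$. In both cases $c^z_{xy}\le1/(2M)$.

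With $u_\alpha=m_\alpha\cdot\delta_z$, the two marginal estimates above give
$$1=\lim_\alpha\sum_{x,y}u_\alpha(x,y)c_{xy}^z\le\nu(S_z)+\tfrac12.$$
If $h$ were unbounded, infinitely many of the sets $S_z$ would be pairwise disjoint. This contradicts $\nu(I)\le2M$. ∎

**Corollary 3.3.** *Let $\Gamma$ act by automorphisms, with finite orbits, on a discrete group $D$. If $\ell^1(D)^\Gamma$ is amenable, then the orbits have bounded size.*

*Proof.* Use the measures $\omega_x$ as basis, with $h(x)=|O_x|$. Then $c_{xy}^z$ is the probability that $st\in O_z$, for independent uniform $s\in O_x$ and $t\in O_y$. If it is nonzero, then $O_z\subset O_xO_y$. Conditioning on $s$, or on $t$, gives the second hypothesis. ∎

**Proof of Theorem C.** We have $ZA(G)=\ell^1(\widehat G)$, with the normalized irreducible characters $\chi_x/d_x$ as basis. If $N_{xy}^z$ is the multiplicity of $z$ in $x\otimes y$, then $c_{xy}^z=N_{xy}^zd_z/(d_xd_y)$.

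Take $h(x)=d_x^2$. If $N_{xy}^z\ne0$, then $d_z\le d_xd_y$. Moreover $N_{xy}^z=N_{\bar xz}^y\le d_xd_z/d_y$, so $c_{xy}^z\le d_z^2/d_y^2$. By symmetry, $c_{xy}^z\le d_z^2/d_x^2$.

So if $ZA(G)$ is amenable, the degrees are bounded by Lemma 3.2, and [Mo] gives an open abelian subgroup. The converse is the theorem of [AS] quoted in the introduction. ∎

## 4. An open abelian subgroup

In this section $U$ and $V$ denote compact symmetric $\Gamma$-invariant neighbourhoods of $e$. They form a base at $e$, and $xU=Ux$ for all $x\in B$.

**Lemma 4.1.** *If $\mathcal A$ is amenable, then $|O_y|$, the cardinality of $O_y$, is bounded for $y$ near $e$.*

*Proof.* Put $r_U(y)=\omega_y(yU)$. This function is invariant. It is upper semicontinuous, because $\{(\sigma,y):y^{-1}\sigma(y)\in U\}$ is closed and $\Gamma$ is compact. We claim that
$$\omega_y(xU)\le r_{U^2}(y),\qquad r_U(y^{-1})=r_U(y),\qquad r_{U^4}(yy')\ge r_U(y)r_U(y').\tag{4.1}$$
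For the first, if $y_1\in O_y\cap xU$, then $xU\subset y_1U^2$. The second follows by inversion. For the third, let $E=\{\sigma:\sigma y\in yU\}$ and $E'=\{\sigma:\sigma y'\in y'U\}$. By averaging over $\tau\in\Gamma$, some $E\cap\tau E'$ has measure at least $r_U(y)r_U(y')$. Every $\sigma$ in this set satisfies $\sigma(yy')\in y\tau(y')U^2$. Now apply the first inequality.

Let $\epsilon=1/(4M)$ and consider the closed set
$$F=\{y:|O_y|\le\epsilon^{-2}\}=\bigcap_U\{r_U\ge\epsilon^2\}.$$
If $F$ contains a compact set of positive measure, then $FF^{-1}$ is a neighbourhood of $e$ by Steinhaus's theorem. Orbits in it have at most $\epsilon^{-4}$ points, and we are done.

Suppose instead that every compact subset of $F$ is null. Put $S_U=\{r_{U^2}\ge\epsilon\}$. If $y\in S_U\cap xV$, then (4.1) gives
$$y^{-1}(S_U\cap xV)\subset\{r_{U^8}\ge\epsilon^2\}\cap V^2.$$
As $U$ shrinks, the compact sets on the right decrease to a null set. So for each $V$ there is $U\subset V$ with $\sup_x|S_U\cap xV|\le\epsilon|V|$.

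Apply Lemma 3.1 with $f=1_V$, $g=1_V/|V|$, $S=S_V\setminus S_U$ and $T=S_U$. For $y\notin S_V$ we have $\tilde f(x,y)\le r_{V^2}(y)<\epsilon$. Hence $\nu(S_V\setminus S_U)\ge1/2$. Iterating gives infinitely many disjoint sets of measure at least $1/2$, a contradiction. ∎

**Lemma 4.2.** *If the orbits have bounded size near $e$, then $B$ has an open abelian $\Gamma$-invariant subgroup $A$ whose pointwise stabilizer is open in $\Gamma$.*

*Proof.* Let $W$ be a nonempty open set on which orbit sizes are bounded, and let $y\in W$ have an orbit of the largest size occurring in $W$. Choose $U$ so that $yU\subset W$ and the sets $y'U$, for $y'\in O_y$, are disjoint.

For $u\in U$, disjointness shows that the stabilizer of $yu$ is contained in that of $y$. By maximality the two are equal. So the stabilizer of $y$ fixes $U$ pointwise. The pointwise stabilizer $\Gamma_0$ of $U$ is therefore an open normal subgroup of $\Gamma$. The subgroup
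$$A=\{x\in B:\ x\text{ is fixed by }\Gamma_0\text{ and }\operatorname{Ad}x\in\Gamma_0\}$$
is open, invariant and abelian, and $\Gamma_0$ fixes it pointwise. ∎

### Orbits within a coset of $A$

Fix such an $A$. Let $\Delta$ be its pointwise stabilizer, $q=[\Gamma:\Delta]$ and $D=B/A$. For $d\in D$, let $\Gamma_d$ be the stabilizer of $d$, which is open, and let $\Delta_d=\Delta\cap\Gamma_d$.

For $x\in d$, the map $\sigma\mapsto x^{-1}\sigma(x)$ is a continuous homomorphism $\Delta_d\to A$ that does not depend on the choice of $x$. Call its compact image $K_d$. Since $\operatorname{Ad}A\subset\Delta_d$,
$$x^{-1}ax\in aK_d\qquad(a\in A,\ x\in d).\tag{4.2}$$
Let $x\in d$, $y\in d'$ and $\sigma\in\Delta_{dd'}\cap\Gamma_d$. Then $\sigma$ also fixes $d'$, and by (4.2)
$$(xy)^{-1}\sigma(xy)=y^{-1}\big(x^{-1}\sigma(x)\big)y\cdot y^{-1}\sigma(y)\in K_dK_{d'}.$$
Consequently
$$[K_{dd'}:K_{dd'}\cap K_dK_{d'}]\le[\Gamma:\Gamma_d].\tag{4.3}$$

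For $z\in d$, let $\eta_z$ be the distribution of $z^{-1}\sigma(z)$ for Haar-random $\sigma\in\Gamma_d$. Its support is $E_z=z^{-1}O_z\cap A$. The $\Delta_d$-orbits in $O_z\cap d$ are cosets of $K_d$, and $\Gamma_d$ permutes them transitively. Thus
$$\eta_z=\frac1s\sum_{i=1}^s\delta_{a_i}*e_{K_d},\qquad s\le q,\tag{4.4}$$
where the cosets $a_iK_d\subset A$ are distinct. The restriction of $\omega_z$ to $d$ is a multiple of $\delta_z*\eta_z$. Hence each $\omega_x$ is a finite convex combination of measures $\delta_{x'}*e_{K_{x'A}}$ with $x'\in O_x$.

## 5. Amenability implies (C)

Assume that $\mathcal A$ is amenable, and keep the notation of Sections 3 and 4. The algebra $\ell^1(D)^\Gamma$ is a quotient of $\mathcal A$. By Corollary 3.3, there is $n_0$ such that all orbits in $D$ have at most $n_0$ points.

We identify subsets of $D$ with unions of cosets in $B$. Each $\nu_\alpha$ is an invariant Radon measure, so $\nu(\Gamma S)\le n_0\nu(S)$ for $S\subset D$.

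Write the dual group $\widehat A$ additively. Put $\hat\eta_z(\lambda)=\int\lambda\,d\eta_z$ and
$$\Lambda_d=K_d^\perp,\qquad\Sigma_z=\{\lambda\in\widehat A:\hat\eta_z(\lambda)\ne0\}\subset\Lambda_{zA}.$$
For subgroups $P,Q$ put $[P|Q]=[P:P\cap Q]$. Then
$$[P|R]\le[P|Q]\,[Q|R],\qquad[P|Q\cap R]\le[P|Q]\,[P|R].$$
Call $P$ and $Q$ *$r$-close* if $[P|Q]\le r$ and $[Q|P]\le r$, and *commensurable* if they are $r$-close for some $r$. Dualizing (4.3) gives
$$[\Lambda_d\cap\Lambda_{d'}\,|\,\Lambda_{dd'}]\le n_0.\tag{5.1}$$

**Lemma 5.1.** *Put $c=1/(2n_0^2q)$. Let $z\in B$ and $\lambda\in\Sigma_z$, and let $S\subset D$ satisfy $\nu(S)<c$. Then $zA=d'd''$ for some $d',d''\in D\setminus S$ with $\lambda\in\Lambda_{d'}\cap\Lambda_{d''}$.*

*Proof.* Let $d=zA$. Define $f(za)=\lambda(a)$ for $a\in A$, and $f=0$ off $d$. Let $F=\int_\Gamma f\circ\sigma\,d\sigma$. Then $F(z)=\hat\eta_z(\lambda)/[\Gamma:\Gamma_d]\ne0$.

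The group $\Gamma_{d,\lambda}=\{\sigma\in\Gamma_d:\lambda\circ\sigma=\lambda\}$ contains $\Delta_d$, so it has index at most $n_0q$ in $\Gamma$. For $\sigma$ in this group, $f\circ\sigma=\lambda(z^{-1}\sigma z)f$. Averaging over $\Gamma$ and using $F\neq0$ gives $\lambda(z^{-1}\sigma z)=1$. Now
$$F(za)=\int_{\Gamma_d}\lambda(z^{-1}\sigma z)\,\lambda(\sigma a)\,d\sigma$$
is a finite linear combination of characters of $A$, in which $\lambda$ has coefficient $[\Gamma:\Gamma_{d,\lambda}]^{-1}$. Hence $\sup|F|\ge1/(n_0q)$. Since $F$ is continuous and invariant, some probability density $g\in\mathcal A$ satisfies
$$\Big|\int gf\Big|=\Big|\int gF\Big|\ge\frac1{2n_0q}>\nu(\Gamma S).$$

By Lemma 3.1 with $T=\emptyset$, there are $x,y\notin\Gamma S$ with $\tilde f(x,y)\ne0$. Decompose $\omega_x$ and $\omega_y$ as at the end of Section 4. We obtain $x'\in O_x$ and $y'\in O_y$, with cosets $d'=x'A$ and $d''=y'A$ outside $S$, such that
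$$\int_{K_{d'}}\int_{K_{d''}}f(x'ky'k')\,dk'\,dk\ne0.$$
This forces $d'd''=d$, and the integrand equals $f(x'y')\lambda(y'^{-1}ky')\lambda(k')$. Integrating in $k'$ shows that $\lambda\in\Lambda_{d''}$. Then $\lambda(y'^{-1}ky')=\lambda(k)$ by (4.2), and integrating in $k$ shows that $\lambda\in\Lambda_{d'}$. ∎

Let $\Omega\subset\{0,1\}^{\widehat A}$ be the set of all subgroups of the abstract group $\widehat A$. It is compact and has a base of clopen sets. Intersection is continuous on $\Omega\times\Omega$. The condition $[P|Q]>r$ is open, since finitely many elements witness it.

Let $X$ be the closure of $\{\Lambda_d:d\in D\}$ in $\Omega$. By the Riesz representation theorem there is a Radon measure $\bar\nu$ on $X$, of mass at most $2M$, such that
$$\bar\nu(W)=\nu\{d:\Lambda_d\in W\}\qquad\text{for clopen }W\subset X.$$

**Lemma 5.2.** *There is a constant $C$ with the following property. For every $Q\in X$ and every Borel set $S\subset X$ with $\bar\nu(S)<c/3$, there are $P,P'\in X\setminus S$ such that*
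$$[Q|P]\le C,\qquad[Q|P']\le C,\qquad[P\cap P'|Q]\le n_0.$$

*Proof.* Fix an integer $C>24Mq/c$. By outer regularity we may assume that $S$ is open. The set of $Q$ satisfying the conclusion is then compact, so we may assume that $Q=\Lambda_d$. Fix $z\in d$. We first record:

(∗) If $\lambda\in\Sigma_z$ and $W\subset X$ is open with $\bar\nu(W)<c$, then there are $P,P'\in X\setminus W$ with $\lambda\in P\cap P'$ and $[P\cap P'|Q]\le n_0$.

For clopen $W$ this follows from Lemma 5.1 and (5.1). For open $W$ it follows by compactness of $X\times X$, because $W$ is the directed union of its clopen subsets.

Let $T$ be the open set $\{P\in X:[Q|P]>C\}$. Choose a compact $T_0\subset T$ with $\bar\nu(T\setminus T_0)<c/3$. By compactness, a single finite set $E\subset Q$ meets more than $C$ cosets of each $P\in T_0$.

Let $p$ be the uniform probability measure on a Følner set of the discrete abelian group $Q$. If this set is sufficiently invariant, two things hold.

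* We have $p(P)\le2/C$ for all $P\in T_0$. Indeed, we can arrange that $p(\xi+P)\ge p(P)-1/C$ for all $\xi\in E$ and all $P$, and then sum over $C$ disjoint cosets.
* We have $p(\Sigma_z)\ge\int|\hat\eta_z|^2\,dp\ge1/(2q)$. Indeed, by (4.4), $\hat\eta_z|_Q$ is the average of $s\le q$ distinct characters of $Q$, so its mean square is $1/s$.

The first point gives
$$\sum_\lambda p(\lambda)\,\bar\nu\{P\in T_0:\lambda\in P\}\le4M/C.$$
By the second, some $\lambda\in\Sigma_z$ satisfies $\bar\nu\{P\in T_0:\lambda\in P\}\le8Mq/C<c/3$.

Apply (∗) to this $\lambda$ and $W=S\cup\{P\in T:\lambda\in P\}$. The resulting $P,P'$ contain $\lambda$, so they lie outside both $S$ and $T$. ∎

**Lemma 5.3.** *There are a finite partition $D=D_1\sqcup\dots\sqcup D_k$, open subgroups $Q_1,\dots,Q_k$ of $\widehat A$, and a number $r$, such that $\Lambda_d$ is $r$-close to $Q_i$ for all $d\in D_i$.*

*Proof.* For $R\in\Omega$, let $X_R=\{P\in X:[R|P]<\infty\}$. These sets are Borel, and $X_R\cap X_{R'}=X_{R+R'}$. We claim that
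$$X_R\subsetneq X_{R'}\quad\Longrightarrow\quad\bar\nu(X_{R'}\setminus X_R)\ge c/3.\tag{5.2}$$
If this fails, apply Lemma 5.2 to $S=X_{R'}\setminus X_R$ and some $Q\in S$. The resulting $P,P'$ lie in $X_{R'}\setminus S=X_R$. Then $[R|P\cap P']<\infty$, so $[R|Q]<\infty$. This contradicts $Q\notin X_R$.

The family $\{X_R\}$ has a least member $X_{\widehat A}$, and by (5.2) its chains have bounded length. Two distinct immediate successors of a member $Y$ intersect in $Y$. So (5.2) also shows that $Y$ has only finitely many immediate successors. The family is therefore finite. If $Q,Q'\in X$ and $X_Q=X_{Q'}$, then $Q$ and $Q'$ are commensurable. Hence $X$ has finitely many commensurability classes.

Let $\mathcal R$ be a set of representatives. By countable additivity there is $r_0$ such that the set $S$ of those $P\in X$ which are not $r_0$-close to any member of $\mathcal R$ has measure less than $c/3$. By Lemma 5.2, every $Q\in X$ is $r_1$-close to one of the finitely many groups $R\cap R'$ with $R,R'\in\mathcal R$, where $r_1=C^2n_0r_0^2$.

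Assign one such group to each $\Lambda_d$, and partition $D$ accordingly. Choose $d_i\in D_i$, and take $Q_i=\Lambda_{d_i}$ and $r=r_1^2$. Each $Q_i$ is open, being the annihilator of a compact subgroup. ∎

**Lemma 5.4.** *For each $l$, the subgroup $Q_l^+$ generated by $Q_l$ and all the sets $\Sigma_z$ with $zA\in D_l$ satisfies $[Q_l^+:Q_l]<\infty$.*

*Proof.* For a coset $\kappa$ of $Q_i$, let $D_i(\kappa)=\{d\in D_i:\Lambda_d\cap\kappa\ne\emptyset\}$. Each $d\in D_i$ belongs to at most $r$ of these sets. So only finitely many $\kappa$ satisfy $\nu(D_i(\kappa))\ge c/k$. Let $\Theta_i$ be the union of these finitely many cosets.

Let $zA\in D_l$ and $\lambda\in\Sigma_z$. The set
$$S=\bigcup_{i:\ \lambda\notin\Theta_i}D_i(\lambda+Q_i)$$
has $\nu(S)<c$. Take $d',d''$ from Lemma 5.1, say $d'\in D_i$ and $d''\in D_j$. Since $d'\in D_i(\lambda+Q_i)\setminus S$, we have $\lambda\in\Theta_i$. Likewise $\lambda\in\Theta_j$. By (5.1), $[Q_i\cap Q_j|Q_l]<\infty$.

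For any pair $(i,j)$ with this last property, $\Theta_i\cap\Theta_j$ has finite image in $\widehat A/Q_l$, because it is a finite union of cosets of $Q_i\cap Q_j$. Hence $\bigcup_{zA\in D_l}\Sigma_z$ has finite image in $\widehat A/Q_l$. This image consists of torsion elements, since $\Sigma_z\subset\Lambda_{zA}$ and $[\Lambda_{zA}|Q_l]\le r$. So it generates a finite group. ∎

**Proof of necessity in Theorem D.** Let $L_l=(Q_l^+)^\perp$, a compact subgroup of $A$. Suppose $d=zA\in D_l$. Then $\hat\eta_z$ vanishes off $L_l^\perp=Q_l^+$, so $\eta_z$ is $L_l$-invariant. Its support $E_z$ is therefore a union of cosets of $L_l$. By (4.4), their number is at most
$$q\,[K_d:K_d\cap L_l]=q\,[Q_l^+|\Lambda_d]\le qr\,[Q_l^+:Q_l].$$
Every orbit is a union of at most $n_0$ sets of the form $zE_z$. Thus (C) holds with $\mathcal L=\{L_1,\dots,L_k\}$. ∎

## 6. (C) implies amenability

We begin with orbits of bounded size. The three steps below adapt, respectively, Neumann's maximal-class argument [N], Johnson's proof that $L^1$ of an amenable group is amenable (see [R]), and Kepert's theorem on fixed points of finite groups [K].

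**Proposition 6.1.** *Let a compact group $\Gamma$ act continuously by automorphisms on a locally compact group $H$, inducing all inner automorphisms. If all orbits have at most $n$ points, then $L^1(H)^\Gamma$ is amenable.*

*Proof.* **Step 1: there is a finite invariant subgroup $N\supset H'$ such that $\Gamma$ acts on $H/N$ through a finite group.**

The derived subgroup $H'$ is finite by [N]. Write $V=H/H'$ additively. Let $P\le V$ be finitely generated. Its pointwise stabilizer is open, so we may interchange integration over $\Gamma$ with an invariant mean on $P$. Each $v\in P$ is fixed by a set of $\sigma$ of measure at least $1/n$. Hence
$$\int_\Gamma[P:P\cap V^\sigma]^{-1}d\sigma\ge1/n.$$
So the compact set $Y_P=\{\sigma:[P:P\cap V^\sigma]\le2n\}$ has measure at least $1/(2n)$. These sets decrease as $P$ grows, so their intersection also has measure at least $1/(2n)$. The normal subgroup $\Gamma_0=\{\sigma:[V:V^\sigma]<\infty\}$ contains this intersection, and therefore has finite index.

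Choose a $\Gamma_0$-orbit $\{\sigma_1y,\dots,\sigma_ty\}$ in $V$ of maximal size $t$, with $\sigma_i\in\Gamma_0$. The subgroup $V_0=\bigcap_iV^{\sigma_i}$ has finite index. For $v\in V_0$, the $t$ points $\sigma_i(v+y)=v+\sigma_iy$ exhaust the $\Gamma_0$-orbit of $v+y$. Thus, for $\sigma\in\Gamma_0$, the element $\sigma v-v$ has the form $\sigma_iy-\sigma_jy$.

Taking finitely many coset representatives of $V_0$, we see that $\{\sigma v-v:\sigma\in\Gamma_0,\ v\in V\}$ is finite. Its elements are torsion, because each group $(\sigma-1)V$ with $\sigma\in\Gamma_0$ is finite. They generate a finite invariant subgroup of $V$. Let $N$ be its preimage in $H$.

Let $\Gamma_1$ be the kernel of the action on $H/N$. It is open and normal. It induces all inner automorphisms of $H$, since $H/N$ is abelian.

**Step 2: $\mathcal C=L^1(H)^{\Gamma_1}$ is amenable.**

In this step $\omega_x$ refers to $\Gamma_1$-orbits. Let $p_1,\dots,p_s$ be the minimal projections of the finite-dimensional commutative $C^*$-algebra $\mathbb C[N]^{\Gamma_1}$. Let $\mathcal U_i$ consist of those $u\in\mathbb C[H]^{\Gamma_1}*p_i$ that are supported on one coset of $N$ and satisfy $u^**u=p_i$. This is an abelian group with identity $p_i$. Its elements satisfy $\|u\|_1\le|N|^{1/2}$, because $\|u\|_2^2=p_i(e)\le1$.

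For $w=\omega_x*p_i$, we have $w^**w\in\mathbb C[N]^{\Gamma_1}*p_i=\mathbb Cp_i$. So $w$ is a scalar multiple of an element of $\mathcal U_i$. Therefore
$$\mathcal U=\{u_1+\dots+u_s:u_i\in\mathcal U_i\}$$
is a bounded abelian group in $M(H)^{\Gamma_1}$. Since $\mathcal U_i=-\mathcal U_i$, its linear span contains every $\omega_x$.

The algebra $\mathcal C$ is a closed ideal of $M(H)^{\Gamma_1}$ and has a bounded approximate identity. By [R, Propositions 2.1.5 and 2.1.6], it suffices to show that bounded derivations $\partial:\mathcal C\to E^*$ are inner when $E$ is a pseudo-unital bimodule. Moreover, such a derivation extends to $M(H)^{\Gamma_1}$, continuously from the strict topology to the weak* topology.

Since $\ell^1(\mathcal U)$ is amenable, we may subtract an inner derivation and assume that $\partial$ vanishes on $\mathcal U$. It then vanishes on every $\omega_x$. For $f,g\in\mathcal C$ we have the Bochner integral $f*g=\int f(x)\,\omega_x*g\,dx$. So $\mathcal C$ lies in the strict closure of the span of the $\omega_x$, and $\partial=0$.

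**Step 3: passage to the fixed points of $F=\Gamma/\Gamma_1$.**

Let $(m_\alpha)$ be a bounded approximate diagonal for the unitization $\mathcal C^\#$. In the commutative algebra $\mathcal C^\#\widehat\otimes\mathcal C^\#$, put
$$m'_\alpha=1-\prod_{\sigma,\tau\in F}\big(1-(\sigma\otimes\tau)m_\alpha\big).$$
This net is bounded and $F\times F$-invariant. Averaging over $F$ is a contractive projection, so it is a bounded net in $(\mathcal C^\#)^F\widehat\otimes(\mathcal C^\#)^F$.

Since $\pi$ is multiplicative, the factor with $\sigma=\tau=1$ gives $\pi(m'_\alpha)\to1$. For $F$-invariant $a$, we have $(a\otimes1-1\otimes a)(\sigma\otimes\tau)m_\alpha\to0$ for all $\sigma,\tau$. Expanding the product gives $(a\otimes1-1\otimes a)m'_\alpha\to0$. Thus $(\mathcal C^\#)^F$ is amenable, and so is $\mathcal C^F=L^1(H)^\Gamma$. ∎

**Proof of sufficiency in Theorem D.** Let $n$ and $\mathcal L$ witness (C). Choose a symmetric invariant neighbourhood $U$ of $e$ such that $U^2$ contains no nontrivial member of $\mathcal L$. Orbits in $U$ then have at most $n$ points. So Lemma 4.2 and the notation following it apply.

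*Normalizing $\mathcal L$.* Replace each $L\in\mathcal L$ by its finite-index subgroup $L\cap A$, increasing $n$. Orbits in $D$ now have at most $n$ points. Since $\Gamma$ acts on $A$ through a finite group, we may enlarge $\mathcal L$ to be $\Gamma$-invariant and closed under intersections, while keeping it finite.

Let $z\in d$. The set $E_z$ is a union of at most $n$ cosets $b_jL_j$ with $L_j\in\mathcal L$. By (4.4), each $[L_j|K_d]$ is finite. The cosets with $[K_d|L_j]=\infty$ are $\eta_z$-null. The union of the others is closed and has full measure, so it is all of $E_z$.

Let $L_z\in\mathcal L$ be the intersection of these remaining $L_j$. It is commensurable with $K_d$ and has finite index in each of them. As $\mathcal L$ is finite, $E_z$ is a union of at most $n'$ cosets of $L_z$, with $n'$ independent of $z$. Translations by $L_z$ permute the finitely many cosets of $K_d\cap L_z$ in $E_z$, and $\eta_z$ is the uniform average of the Haar measures on these cosets. Therefore
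$$\eta_z*e_{L_z}=\eta_z.\tag{6.1}$$

*Amenable pieces.* For $S\subset\mathcal L$, define the convolution product
$$p_S=\prod_{L\in S}e_L*\prod_{L\in\mathcal L\setminus S}(\delta_e-e_L)\in M(A).$$
These are orthogonal idempotents, some possibly zero. Their sum is $\delta_e$, and $\sigma(p_S)=p_{\sigma S}$.

Let $\Gamma_S$ be the stabilizer of $S$, let $B_S=\{x:\operatorname{Ad}x\in\Gamma_S\}$, and let $N_S$ be the compact subgroup generated by the members of $S$. Then $N_S$ is normal in $B_S$, and both groups are $\Gamma_S$-invariant. Put
$$H_S=\{x\in B_S:\ xN_S\text{ has finite }\Gamma_S\text{-orbit in }B_S/N_S\}.$$
This is a $\Gamma_S$-invariant subgroup containing $A$, so it is open.

Let $x\in B_S$ and $d=xA$. The group $\Delta_d$ has index at most $nq$ in $\Gamma_S$, and the $\Delta_d$-orbit of $xN_S$ has $[K_d|N_S]$ points. Hence
$$x\in H_S\iff[L_x|N_S]<\infty.\tag{6.2}$$
In that case, since $K_d\subset E_x$, the $\Gamma_S$-orbit of $xN_S$ has at most $nqn'[L_x|N_S]$ points. This is bounded on $H_S$, because $\mathcal L$ is finite.

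By Proposition 6.1, the algebra $L^1(H_S/N_S)^{\Gamma_S}\cong L^1(H_S)^{\Gamma_S}*e_{N_S}$ is amenable. The idempotent $p_S=e_{N_S}*p_S$ is central in $M(H_S)$. So the homomorphic image
$$\mathcal B_S=L^1(H_S)^{\Gamma_S}*p_S$$
is amenable.

*Assembling the pieces.* We claim that $f*p_S\in\mathcal B_S$ for every $f\in\mathcal A$. This function is $\Gamma_S$-invariant. So, writing $f_d=f1_d$, it suffices to prove that $f_d*p_S=0$ for each coset $d=xA$ outside $H_S$.

If $x\notin B_S$, put $S'=\operatorname{Ad}(x^{-1})S\ne S$. Centrality of $f$ gives $f_d*p_S=p_S*f_d=f_d*p_{S'}$. Convolving on the right with $p_S$ shows that this is zero.

If $x\in B_S\setminus H_S$, then (6.2) gives $L_z\notin S$ for all $z\in d$. By (6.1), $\eta_z*p_S=0$. Since $f_d$ is $\Gamma_d$-invariant, $f_d=\int_df(z)\,\delta_z*\eta_z\,dz$ as measures. So again $f_d*p_S=0$, and the claim is proved.

Let $S$ run over representatives of the $\Gamma$-orbits of subsets of $\mathcal L$, and define
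$$\Phi:\bigoplus_S\mathcal B_S\to\mathcal A,\qquad\Phi\big((g_S)_S\big)=\sum_S\ \sum_{\sigma\in\Gamma/\Gamma_S}\sigma(g_S).$$
We have $\sigma(g_S)=p_{\sigma S}*\sigma(g_S)*p_{\sigma S}$, so orthogonality makes $\Phi$ a bounded homomorphism. It is onto, since $f=\Phi((f*p_S)_S)$. Hence $\mathcal A$ is amenable. This completes the proofs of Theorems D and A. ∎

## 7. Discrete groups, compact groups and an example

**Proof of Corollary B.** (1) Compact subgroups of a discrete group are finite, so (C) says exactly that the finite classes have bounded size. For FC groups, apply [N].

(2) Here $B=G$ and $\Gamma=\operatorname{Ad}G$. If $G$ is ZL-amenable, Lemmas 4.1 and 4.2 give an open abelian subgroup.

Conversely, if $G$ has an open abelian subgroup, it has an open normal abelian subgroup $A$. The $A$-conjugacy class of $x$ is $xL$, where $L=\{x^{-1}axa^{-1}:a\in A\}$ is a compact subgroup depending only on $xA$. Each conjugacy class is a union of at most $[G:A]$ such cosets, so (C) holds. ∎

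**Example.** Let $F$ be an infinite discrete field of characteristic $2$. Let $K=\widehat F$, written additively, and let $K_{\rm disc}$ be $K$ with the discrete topology. Put $(t\xi)(s)=\xi(ts)$ for $t,s\in F$ and $\xi\in K$. On $G=K\times F\times K_{\rm disc}$ define
$$(k,t,\xi)(k',t',\xi')=(k+k'+t'\xi,\ t+t',\ \xi+\xi').$$
The subgroup $K$ is compact, open and central, so $N_G$ is trivial.

The class of $(k,t,\xi)$ is $(k+F\xi+tK)\times\{(t,\xi)\}$. If $t\neq0$, then $tK=K$. If $\xi\neq0$, then $F\xi$ has trivial annihilator and is dense in $K$. So every class closure is a point or a coset of $K$, and $G$ is ZL-amenable. Yet $G'$ is infinite, and $G$ has no abelian subgroup of finite index.

Now let $G_1$ be the open subgroup of index two on which $\xi$ annihilates $1\in F$. For $t\ne0$, the $G_1$-class of $(0,t,0)$ is a coset of $\{t^{-1}\}^\perp$. These are infinitely many distinct subgroups of index two in $K$. If (C) held, each would contain a member of $\mathcal L$ of finite index in $K$. This is impossible, since such a member lies in only finitely many subgroups of $K$. Thus **ZL-amenability does not pass to open subgroups of index two**.
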